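\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\let\Im\relax
\DeclareMathOperator{\Im}{Im}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\vol}{Vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title[Average Weyl's law]{A short proof of the average Weyl's law for
  moonshine groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Jorgenson, Smajlovi\'c and Then obtained a Weyl's law for the groups
  $\Gamma_0(N)^+$, with $N$ square-free, whose remainder has integral
  $O(T/\log^2T)$ over $[0,T]$. Their proof takes this estimate from Hejhal's
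  work on the argument of the Selberg zeta function. We derive the whole law,
  including the estimate, directly from the trace formula. The main point is
  that the integrated counting function is convex, so that two of its
  smoothings bound it from both sides. We also correct the contribution of
  exceptional eigenvalues, should any exist, to the constant term.
\end{abstract}

\maketitle

\section{Introduction}

Fix a square-free integer $N=p_1\cdots p_r\ge1$. Adjoining the Atkin--Lehner
involutions \cite{AL70} to $\Gamma_0(N)$ produces the moonshine group
\begin{align*}
  \Gamma_0(N)^+=\left\{v^{-1/2}\begin{pmatrix}a&b\\c&d\end{pmatrix}:\quad
  a,b,c,d,v\in\Z,\quad ad-bc=v>0,\quad
  v\mid N,\ v\mid a,\ v\mid d,\ N\mid c\right\},
\end{align*}
in which $\Gamma_0(N)$ has finite index. The quotient $X_N$ of the upper
half-plane by this group has finite volume and, as we shall see, a single cusp.
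Jorgenson, Smajlovi\'c and Then \cite{JST14} determined the asymptotics of the
discrete spectrum of $X_N$ up to a remainder whose mean value tends to zero.
This is the precision needed in Turing's method, which tests whether a computed
list of eigenvalues is complete. Our aim is to give a short proof of their
theorem.

Write $0=\lambda_0<\lambda_1\le\lambda_2\le\ldots$ for the discrete eigenvalues
of the Laplacian on $X_N$, repeated according to multiplicity. Let $n_N$ of
them be smaller than $1/4$, and let $m_{1/4,N}$ of them be equal to $1/4$. The
remaining ones belong to Maass cusp forms, and $\cN_N(T)$ denotes how many lie
in $(1/4,1/4+T^2]$. Finally, put
$\alpha_N(j,T)=T\log p_j-\lfloor\frac{T\log p_j}{\pi}\rfloor\pi$. Implied
constants may depend on $N$ throughout.

\begin{theorem}[Average Weyl's law for $\Gamma_0(N)^+$]\label{main}
  If $\Gamma_0(N)^+$ has signature $(g;m_1,\ldots,m_l;1)$, then
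  $\cN_N(T)=\M_N(T)+S_N(T)$ for $T>0$, where
  \begin{multline*}
    \M_N(T)=\frac{\vol(X_N)}{4\pi}T^2-\frac{2T\log T}{\pi}
    +\frac{T}{\pi}\Big(2+\log\frac{\pi}{2N}\Big)
    +\sum_{i=1}^{l}\frac{1}{4m_i}\sum_{j=1}^{m_i-1}\frac{1}{\sin^2(\pi j/m_i)}
    -\frac{\vol(X_N)}{48\pi}-m_{1/4,N}\\
    -\frac14-n_N+\frac{1}{2\pi}\sum_{j=1}^r\alpha_N(j,T)
    -\frac1\pi\sum_{j=1}^r\arctan\left(\left(
    \frac{\sqrt{p_j}-1}{\sqrt{p_j}+1}
    \right)^{(-1)^{\lfloor\frac{T\log p_j}{\pi}\rfloor}}
    \tan\frac{\alpha_N(j,T)}{2}\right)+G_N(T),
  \end{multline*}
  the function $G_N$ satisfies
  \begin{align}\label{Gbound}
    |G_N(T)|\le\frac1{2\pi}\left(\frac{\vol(X_N)(2\pi+1)}{2\pi^2\exp(2\pi)}
    +\sum_{i=1}^{l}\frac{m_i}{2e\pi}\sum_{j=1}^{m_i-1}\frac1{\sin(\pi j/m_i)}
    +\frac16\right)\frac1T\qquad(T\ge1),
  \end{align}
  and
  \begin{align}\label{Sbound}
    \int_0^TS_N(t)\,dt=O\left(\frac{T}{\log^2T}\right)
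    \quad\text{as }T\to\infty.
  \end{align}
\end{theorem}

This is Theorem 1 of \cite{JST14} with two changes. First, the number $1/6$ in
\eqref{Gbound} replaces $5051/900$. Second, we have $-1/4-n_N$ where the arXiv
text of \cite{JST14} has $-3/4-n_N/2$. These agree when $n_N=1$, which is what
Selberg's eigenvalue conjecture predicts for every $N$. If $n_N>1$, the
correction is necessary; see section \ref{small}.

\begin{corollary}[Classical Weyl's law for $\Gamma_0(N)^+$]\label{classical}
  As $T\to\infty$,
  \begin{align*}
    \cN_N(T)=\frac{\vol(X_N)}{4\pi}T^2-\frac{2T\log T}{\pi}
    +\frac{T}{\pi}\Big(2+\log\frac{\pi}{2N}\Big)
    +O\left(\frac{T}{\log T}\right).
  \end{align*}
\end{corollary}

The proof in \cite{JST14} applies the argument principle to the Selberg zeta
function. It needs the divisor and the functional equation of that function,
and it obtains \eqref{Sbound} by quoting the Selberg--Hejhal estimate for the
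integral of its argument \cite[Ch.~10, Theorem 2.29]{Hej83}. All of these
results rest in turn on the trace formula.

The work closest to ours is that of Booker and Platt \cite{BP19}, who credit
Sarnak with the suggestion that such an estimate should follow from the trace
formula directly. For $N=1$ they prove the upper bound in \eqref{Sbound} with
explicit constants, and they state a lower bound without proof. Their method is
to construct a band-limited majorant of a triangle function. From them we take
the use of a smoothed triangle as test function, as well as the arrangement of
the trace formula in Lemma \ref{compact}, which for $N=1$ is
\cite[Proposition 2.1]{BP19}. Smoothing with a non-negative band-limited kernel
is the Fourier Tauberian method of Levitan and H\"ormander. Safarov
\cite[Theorem 1.6]{Sa01} has a version for integrated counting functions, in
which the smoothing error is estimated by means of an auxiliary kernel. A
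bandwidth proportional to $\log T$ is familiar from B\'erard \cite{Be77}.

Our simplification lies in the way the smoothing is removed. If $F$ is convex
and $F_L$ is its average against an even probability density at scale $1/L$,
then
\begin{align*}
  2F_{2L}-F_L\le F\le F_L.
\end{align*}
An asymptotic formula for $F_L$ therefore passes to $F$ at once. We need no
Selberg zeta function, no construction of majorants or minorants, no Tauberian
theorem, and no bound for the number of eigenvalues in short intervals. Besides
the trace formula, we quote only classical facts about $\Gamma(s)$ and
$\zeta(s)$ and two tabulated integrals.

Section \ref{prelim} contains the computation of the scattering determinant and
the form of the trace formula that we use. Theorem \ref{main} and Corollary
\ref{classical} are proved in section \ref{secProof}. In section
\ref{conclusions} we comment on the constant term and on effective bounds.

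\section{Preliminaries}\label{prelim}

\subsection{Moonshine groups $\Gamma_0(N)^+$}

Both assertions of the next lemma appear in \cite[section 2.1]{JST14}. Here we
read them off from a single matrix.

\begin{lemma}\label{scattering}
  The surface $X_N$ has one cusp, and its scattering determinant is
  \begin{align*}
    \varphi_N(s)=\frac{\xi_N(1-s)}{\xi_N(s)},\qquad\text{where}\quad
    \xi_N(s)=\Big(\frac N\pi\Big)^{s}\Gamma(s)\zeta(2s)
    \prod_{p\mid N}(1+p^{-s}).
  \end{align*}
\end{lemma}

\begin{proof}
  The parabolic fixed points of $\Gamma_0(N)^+$ are those of its finite index
  subgroup $\Gamma_0(N)$, namely $\mathbb{Q}\cup\{\infty\}$. An element fixing
  $\infty$ has $ad=v$ and $v^2\mid ad$, so $v=1$. Thus the stabilizer of
  $\infty$ consists of the integer translations.

  Given coprime integers $c\ge1$ and $d$, put $v=N/(c,N)$. Then $N\mid vc$, and
  $(c,vd)=1$ because $N$ is square-free. Choose integers $a,b$ with $avd-bc=1$.
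  Then
  \begin{align*}
    \gamma=v^{-1/2}\begin{pmatrix}va&b\\vc&vd\end{pmatrix}\in\Gamma_0(N)^+,
    \qquad\gamma(-d/c)=\infty,\qquad
    \Im\gamma z=\frac{(c,N)}{N}\,\frac{y}{|cz+d|^2}\quad(z=x+iy).
  \end{align*}
  Hence there is one cusp. Moreover, the coset of $\gamma$ modulo the
  stabilizer of $\infty$ is determined by $\gamma^{-1}\infty$, so for $\Re s>1$
  the Eisenstein series is
  \begin{align*}
    y^s+\sum_{c\ge1}\frac{(c,N)^s}{N^s}\sum_{(d,c)=1}\frac{y^s}{|cz+d|^{2s}}.
  \end{align*}
  By definition, its integral over $0\le x\le1$ is $y^s+\varphi_N(s)y^{1-s}$.
  In the inner sum, each residue class of $d$ modulo $c$ contributes
  $c^{-2s}\int_\R y^s(x^2+y^2)^{-s}dx$. With $\phi$ denoting Euler's function,
  we get
  \begin{align*}
    \varphi_N(s)=\sqrt\pi\,\frac{\Gamma(s-1/2)}{\Gamma(s)}\,N^{-s}
    \sum_{c\ge1}\frac{\phi(c)(c,N)^s}{c^{2s}}.
  \end{align*}
  The Euler factor of the last series at a prime $p$ is
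  \begin{align*}
    1+(p,N)^s\frac{p-1}{p^{2s}-p}=\frac{p^{2s}-1}{p^{2s}-p}\cdot
    \begin{cases}
      1&\text{if }p\nmid N,\\
      (p^s+p)/(p^s+1)&\text{if }p\mid N.
    \end{cases}
  \end{align*}
  Therefore
  \begin{align*}
    \varphi_N(s)=\frac{\pi^{1/2-s}\Gamma(s-1/2)\zeta(2s-1)}
    {\pi^{-s}\Gamma(s)\zeta(2s)}\prod_{p\mid N}\frac{1+p^{1-s}}{1+p^s},
  \end{align*}
  and it remains to apply the functional equation of $\zeta$ to the numerator.
\end{proof}

\subsection{The Selberg trace formula}

Write $\lambda_n=1/4+r_n^2$ with $r_n\ge0$ or $r_n\in i(0,1/2]$. We call an
even function $h$ \emph{admissible} if, for some $\delta>0$, it is holomorphic
and $O((1+|t|)^{-2-\delta})$ in the strip $|\Im t|\le1/2+\delta$. We put
$\hat h(u)=\frac1{2\pi}\int_\R h(t)e^{-iut}dt$, $\psi=\Gamma'/\Gamma$, and
\begin{align*}
  A(t)=\frac{\vol(X_N)}{2\pi}\,t\tanh\pi t+\sum_{i=1}^l\sum_{j=1}^{m_i-1}
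  \frac{1}{2m_i\sin(\pi j/m_i)}\,\frac{\cosh(\pi(1-2j/m_i)t)}{\cosh\pi t}.
\end{align*}
The following is the trace formula for a cofinite group with one cusp, stated
for $X_N$ and with all integrals folded onto $[0,\infty)$. See \cite{Hej83},
and also \cite[Chapter 10]{Iw02}.

\begin{theorem}[Selberg]
  For every admissible $h$ we have, with absolute convergence,
  \begin{multline}\label{STF}
    \sum_{n\ge0}h(r_n)=\int_0^\infty h(t)\left(A(t)
    -\frac{\log2+\Re\psi(1+it)}{\pi}
    +\frac1{2\pi}\frac{\varphi_N'}{\varphi_N}(\tfrac12+it)\right)dt\\
    +\frac{1-\varphi_N(1/2)}4\,h(0)
    +\sum_{P}\frac{\ell(P_0)}{2\sinh(\ell(P)/2)}\,\hat h(\ell(P)).
  \end{multline}
  Here $P$ runs over the hyperbolic conjugacy classes of
  $\Gamma_0(N)^+/\{\pm I\}$, $P_0$ is the primitive class underlying $P$, and
  the translation lengths $\ell(P)$ have a positive lower bound.
\end{theorem}

The main term of the Weyl's law will be
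\begin{align}\label{W}
  W(T)=\int_0^TA(t)\,dt+\frac T\pi\log\frac{2\pi}N
  -\frac1\pi\Im\log\Gamma(1+2iT)
  +\frac1\pi\sum_{p\mid N}\arg\big(1+p^{-1/2+iT}\big),
\end{align}
where the branches are continuous and vanish at $T=0$. The function $W$ is
smooth and odd on $\R$, and $W'(t)=O(1+|t|)$ because
$\psi(1+2it)=O(\log(2+|t|))$.

\begin{lemma}\label{compact}
  There are numbers $a_k\ge0$ and $\ell_k$, with $\inf_k\ell_k>0$, such that
  for every admissible $h$
  \begin{align}\label{TF}
    \sum_{n\ge0}h(r_n)=\int_0^\infty h(t)W'(t)\,dt+\sum_ka_k\hat h(\ell_k),
  \end{align}
  both series being absolutely convergent.
\end{lemma}

\begin{proof}
  Since $\xi_N$ has a simple pole at $1/2$, Lemma \ref{scattering} gives
  $\varphi_N(1/2)=-1$. For $t>0$ it also gives
  \begin{align*}
    -\frac12\frac{\varphi_N'}{\varphi_N}(\tfrac12+it)
    =\Re\frac{\xi_N'}{\xi_N}(\tfrac12+it)
    =\log\frac N\pi+\Re\psi(\tfrac12+it)+2\Re\frac{\zeta'}{\zeta}(1+2it)
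    -\frac d{dt}\sum_{p\mid N}\arg\big(1+p^{-1/2+it}\big).
  \end{align*}
  By the duplication formula $\psi(\frac12+it)+\psi(1+it)=2\psi(1+2it)-2\log2$,
  the bracket in \eqref{STF} is therefore
  $W'(t)-\frac2\pi\Re\frac{\zeta'}{\zeta}(1+2it)$.

  Recall that $\zeta$ has no zeros in $\Re s\ge1$, and that
  $\frac{\zeta'}{\zeta}(s)=O(\log^9|\Im s|)$ there when $|\Im s|\ge2$
  \cite[Chapter III]{Ti86}. The function
  $f(t)=-\frac1\pi h(t)\frac{\zeta'}{\zeta}(1+2it)$ has residue $h(0)/(2\pi i)$
  at $t=0$. We move the line of integration down, collecting half of this
  residue, and insert the Dirichlet series of $\zeta'/\zeta$:
  \begin{align*}
    \frac{h(0)}2-\frac2\pi\int_0^\infty h(t)\Re\frac{\zeta'}{\zeta}(1+2it)\,dt
    =\frac{h(0)}2+\mathrm{p.v.}\!\int_\R f(t)\,dt
    =\int_{\Im t=-1/4}f(t)\,dt
    =\sum_{q\ge2}\frac{2\Lambda(q)}q\,\hat h(2\log q).
  \end{align*}
  Here $\Lambda$ is the von Mangoldt function. This absolutely convergent
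  series and the sum over $P$ together form the sum over $k$ in \eqref{TF}.
\end{proof}

\section{Average Weyl's law for $\Gamma_0(N)^+$}\label{secProof}

We define
\begin{align}\label{MS}
  \M_N(T)=W(T)-n_N-m_{1/4,N},\qquad S_N(T)=\cN_N(T)-\M_N(T).
\end{align}
We first bound the integral of $S_N$, and then check that $\M_N$ has the
expansion stated in Theorem \ref{main}.

\begin{proposition}\label{key}
  The function $S_N$ in \eqref{MS} satisfies \eqref{Sbound}.
\end{proposition}

\begin{proof}
  For real $x$ let $\tau_x(t)=\max(|x|-|t|,0)$, so that
  $\hat\tau_x(u)=(1-\cos xu)/(\pi u^2)$. Put $t_n=\Re r_n$ and
  \begin{align*}
    F(x)=\sum_{n\ge0}\tau_x(t_n),\qquad
    U(x)=\int_0^\infty\tau_x(t)W'(t)\,dt=\int_0^xW(t)\,dt.
  \end{align*}
  Each $\tau_x(t_n)$ is a convex function of $x$, so $F$ is convex on $\R$.
  Exactly $n_N+m_{1/4,N}$ of the $t_n$ vanish. Hence, for $T>0$,
  \begin{align*}
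    F(T)=\int_0^T\big(\cN_N(t)+n_N+m_{1/4,N}\big)\,dt
    \qquad\text{and}\qquad\int_0^TS_N(t)\,dt=F(T)-U(T).
  \end{align*}
  Both series in \eqref{TF} converge for the admissible function
  $(1+t^2)^{-2}$, whose transform is $\frac14(1+|u|)e^{-|u|}$. This gives the
  only a priori bounds that we need:
  \begin{align}\label{apriori}
    F(x)=O(1+|x|^5),\qquad\sum_{\ell_k\le L}a_k=O(e^L).
  \end{align}

  \emph{Step 1: smoothing.} Fix an even Schwartz function $K\ge0$ of integral
  $1$ such that $\kappa(u)=\int_\R K(y)\cos(uy)\,dy$ vanishes for $|u|\ge1$.
  For instance, take a multiple of $\hat\beta^2$, where $\beta\ne0$ is real,
  even, smooth and supported in $[-1/2,1/2]$. For $L\ge1$ put
  \begin{align*}
    F_L(x)=\int_\R F(x+y/L)K(y)\,dy,
  \end{align*}
  and define $U_L$ in the same way. We claim that, uniformly for $T\ge1$ and
  $L\ge1$,
  \begin{align}\label{smooth}
    F_L(T)=U(T)+O\big(T/L^2+e^L\big).
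  \end{align}

  To see this, consider the even, continuous and integrable function
  \begin{align*}
    h(t)=\int_\R\big(\tau_{T+y/L}(t)-\tau_{y/L}(t)\big)K(y)\,dy.
  \end{align*}
  Fubini's theorem and the evenness of $K$ give
  \begin{align*}
    \sum_{n\ge0}h(t_n)=F_L(T)-F_L(0),\qquad
    \int_0^\infty h(t)W'(t)\,dt=U_L(T)-U_L(0),\qquad
    \hat h(u)=\frac{1-\cos Tu}{\pi u^2}\,\kappa(u/L).
  \end{align*}
  Thus $\hat h$ is smooth and supported in $[-L,L]$, so
  $h(t)=\int_\R\hat h(u)\cos(ut)\,du$ extends to an admissible entire function.
  Also $|\hat h(u)|\le u^{-2}$. By \eqref{apriori} and $\inf_k\ell_k>0$, the
  sum over $k$ in \eqref{TF} is $O(e^L)$. We have $r_n=t_n$ except for the
  $n_N$ indices with $r_n\in i(0,1/2]$, and for those
  \begin{align*}
    |h(r_n)-h(t_n)|=|h(r_n)-h(0)|
    \le\int_{-L}^L\frac{\cosh(u/2)-1}{u^2}\,du=O(e^L).
  \end{align*}
  So \eqref{TF} reads
  \begin{align*}
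    F_L(T)-F_L(0)=U_L(T)-U_L(0)+O(e^L).
  \end{align*}
  The terms $F_L(0)$ and $U_L(0)$ are $O(1)$, because $F$ and $U$ have
  polynomial growth. Since $U''(t)=W'(t)=O(1+|t|)$, we have
  $U(T+x)=U(T)+xW(T)+O(x^2(T+|x|))$. The linear term disappears on averaging,
  so $U_L(T)=U(T)+O(T/L^2)$. This proves \eqref{smooth}.

  \emph{Step 2: convexity.} For every real $x$,
  \begin{align*}
    2F(T+x/2)-F(T+x)\le F(T)\le\tfrac12\big(F(T+x)+F(T-x)\big).
  \end{align*}
  Setting $x=y/L$ and integrating against $K(y)$, we obtain
  \begin{align*}
    2F_{2L}(T)-F_L(T)\le F(T)\le F_L(T).
  \end{align*}
  By \eqref{smooth}, both outer expressions are $U(T)+O(T/L^2+e^{2L})$. For
  $T\ge e^4$ we take $L=\frac14\log T$ and conclude that
  $F(T)-U(T)=O(T/\log^2T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
  It remains to expand the terms of \eqref{W}. For the integral of $A$ we use
  $\tanh\pi t=1-2/(e^{2\pi t}+1)$ and the evaluations
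  \cite[3.411.3, 3.511.4]{GR07}
  \begin{align*}
    \int_0^\infty\frac{t\,dt}{e^{2\pi t}+1}=\frac1{48},\qquad
    \int_0^\infty\frac{\cosh(\pi(1-2j/m_i)t)}{\cosh\pi t}\,dt
    =\frac1{2\sin(\pi j/m_i)}.
  \end{align*}
  For $|\arg z|<\pi$, Stirling's formula with Stieltjes' error bound
  \cite[\S5.11(ii)]{NIST} states that $\log\Gamma(1+z)$ differs from
  $(z+\frac12)\log z-z+\frac12\log2\pi$ by at most
  $\sec^2(\frac12\arg z)/(12|z|)$. Taking $z=2iT$ gives
  \begin{align*}
    \Im\log\Gamma(1+2iT)=2T\log2T-2T+\frac\pi4+R(T),
    \qquad|R(T)|\le\frac1{12T}.
  \end{align*}
  For the term of \eqref{W} belonging to $p_j$, write
  $p_j^{-1/2+iT}=be^{i\alpha}$ with $\alpha=\alpha_N(j,T)\in[0,\pi)$ and
  $b=(-1)^{\lfloor T\log p_j/\pi\rfloor}p_j^{-1/2}$. From
  $1+be^{i\alpha}=e^{i\alpha/2}\big((1+b)\cos\frac\alpha2
  -i(1-b)\sin\frac\alpha2\big)$ we get
  \begin{align*}
    \arg(1+be^{i\alpha})
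    =\frac\alpha2-\arctan\Big(\frac{1-b}{1+b}\tan\frac\alpha2\Big).
  \end{align*}
  Substituting these formulas into \eqref{W} and \eqref{MS} yields the stated
  expression for $\M_N(T)$, with
  \begin{align*}
    G_N(T)=\frac{\vol(X_N)}\pi\int_T^\infty\frac{t\,dt}{e^{2\pi t}+1}
    -\sum_{i=1}^l\sum_{j=1}^{m_i-1}\frac1{2m_i\sin(\pi j/m_i)}
    \int_T^\infty\frac{\cosh(\pi(1-2j/m_i)t)}{\cosh\pi t}\,dt-\frac{R(T)}\pi.
  \end{align*}
  For $T\ge1$ the two integrals here are at most
  \begin{align*}
    \int_T^\infty te^{-2\pi t}dt=\frac{2\pi T+1}{4\pi^2e^{2\pi T}}
    \le\frac{2\pi+1}{4\pi^2e^{2\pi}\,T}\qquad\text{and}\qquad
    \int_T^\infty2e^{-2\pi t/m_i}dt=\frac{m_i}\pi e^{-2\pi T/m_i}
    \le\frac{m_i^2}{2e\pi^2T},
  \end{align*}
  respectively, because $T(2\pi T+1)e^{-2\pi T}$ decreases on $[1,\infty)$ and
  $xe^{-x}\le1/e$. Together with the bound for $R(T)$, this gives
  \eqref{Gbound}.
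\end{proof}

\begin{proof}[Proof of Corollary \ref{classical}]
  Put $\delta=1/\log T$. As $\cN_N$ is non-decreasing,
  $\cN_N(T)+n_N+m_{1/4,N}$ lies between $(F(T)-F(T-\delta))/\delta$ and
  $(F(T+\delta)-F(T))/\delta$. By Proposition \ref{key} and the bound for $W'$,
  both quotients are $W(T)+O(T/\log T)$. Now insert the expansion of $W$.
\end{proof}

\begin{remark}\rm
  Changing $G_N$ by a function that is $O(1/T)$ and locally integrable on
  $[0,\infty)$ changes the integral in \eqref{Sbound} by $O(\log T)$. Hence
  \eqref{Sbound} does not depend on which such $G_N$ is used. In particular, it
  remains true if $G_N$ is omitted.
\end{remark}

\section{Concluding remarks}\label{conclusions}

\subsection{Small eigenvalues and the constant term}\label{small}

Suppose that $-1/4-n_N$ is replaced in $\M_N$ by the expression $-3/4-n_N/2$ of
\cite{JST14}. By Theorem \ref{main}, the integral of the remainder becomes
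\begin{align*}
  -\tfrac12(n_N-1)T+O(T/\log^2T).
\end{align*}
So the formula as printed holds for a given $N$ if and only if $n_N=1$. That
equality is Selberg's eigenvalue conjecture for $\Gamma_0(N)^+$, which neither
\cite{JST14} nor the present paper claims to prove. The discrepancy arises in
the count of zeros at the start of \cite[section 3]{JST14}. An eigenvalue in
$(0,1/4)$ is counted once there, although it produces two zeros $1/2\pm ir_n$
of the Selberg zeta function. Counting both replaces $n_N$ by $2n_N-1$, which
gives our constant.

Since $\Gamma_1(N)\subset\Gamma_0(N)^+$, we know from
\cite[Theorem 1.1]{BLS20} that $n_N=1$ for all square-free $N\le880$. None of
the examples in \cite{JST14} is therefore affected. For instance, Theorem
\ref{main} reproduces the constant terms $-131/144$ for $N=1$ and $-43/48$ for
$N=5,6$ that are given there.

\subsection{Convexity versus extremal functions}

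Any kernel $K$ with the properties listed in Step 1 gives the order of
magnitude $T/\log^2T$. As in \cite{JST14}, the implied constant in
\eqref{Sbound} is left unspecified. To certify a list of eigenvalues one needs
a small explicit constant, and for that purpose the nearly extremal functions
of \cite{BP19} remain the better tool.

\end{document}
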